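\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ex}[1]{\medskip\begin{center}{\sc Example #1}\end{center}\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Unacceptable morphisms to Spin groups]{Unacceptable morphisms to $\Spin(8)$, and irreducible ones to $\Spin(n)$}
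\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two morphisms $\Gamma\to\Spin(8)$ which are element conjugate, but not conjugate, come from one of five explicit examples, none of which can be omitted. This solves the case $n=8$ of a problem of Chenevier and Gan. The method also reduces their classification for $\Spin(7)$ to two examples. We then determine all the integers $n$ for which an unacceptable morphism to $\Spin(n)$ can be irreducible on $\R^n$: these are the $n\geq 8$ outside an explicit set of primes $11,19,23,29,37,\dots$
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ and $r'$ be two morphisms from a group $\Gamma$ to a compact group $G$. In the terminology of Larsen \cite{La1} and Chenevier--Gan \cite{CG}, the pair $(r,r')$ is {\it unacceptable} when:\smallskip

(U1) $r(\gamma)$ is conjugate to $r'(\gamma)$ for each $\gamma\in\Gamma$,\smallskip

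(U2) no single element of $G$ conjugates $r$ to $r'$.\smallskip

\noindent A morphism is unacceptable if it belongs to such a pair. These are the morphisms that cannot be recovered from conjugacy classes, such as the Frobenius classes of a Galois representation. They are also a source of multiplicities for automorphic forms \cite{Bl}.

Unacceptable morphisms to $\Spin(n)$ exist exactly for $n\geq7$. Larsen found examples for $n=8$ and $n=9$, based on the finite groups ${\rm SL}_3(\F_2)$ and ${\rm M}_{10}$ \cite{La1,La2}. Yu, who determined the connected compact Lie groups without unacceptable morphisms, gave another one for $n=8$ using $\SU(2)^4$ \cite{Yu}. Wang studied morphisms from connected groups to even orthogonal groups \cite{Wa}, and Kret and Shin gave sufficient conditions for acceptability \cite{KS}. The case $n=7$ was discovered and analyzed by Chenevier and Gan. Let $E=\R^n$ be the standard representation of $\Spin(n)$. They prove that an unacceptable $r:\Gamma\to\Spin(7)$ stabilizes a line of $E$, and that a conjugate of $r(\Gamma)$ either lies in one of three groups $\mathcal G,\mathcal H,\mathcal I$, or has an index $2$ subgroup lying in $\mathcal G$ \cite[Thm.~1.3, Cor.~1.4]{CG}. They ask for a classification when $n>7$.

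Our first result answers this question for $n=8$. In Section~\ref{s:ex} we define five closed subgroups $K$ of $\Spin(8)$, with the following invariants.
\[
\begin{array}{c|ccccc}
K&\cA&\cB&\cC&\cD&\cE\\ \hline
K^0\text{ up to isogeny}&\PSU(3)&\SO(3)^2\times\SO(2)&\SO(2)^4&\SO(2)^3&\SO(2)^4\\
|K/K^0|&4&4&4&8&16
\end{array}
\]
Each has its inclusion $\iota$ and a second morphism $\iota':K\to\Spin(8)$. We say that $(r,r')$ {\it comes from} $K$ if there are a morphism $f:\Gamma\to K$ and an automorphism $\alpha$ of $\Spin(8)$ such that $\alpha\circ r$ is conjugate to $\iota\circ f$ and $\alpha\circ r'$ is conjugate to $\iota'\circ f$.

\begin{thm}\label{t:8}
Every unacceptable pair of morphisms $\Gamma\to\Spin(8)$ comes from $\cA$, $\cB$, $\cC$, $\cD$ or $\cE$. The five pairs $(\iota,\iota')$ are unacceptable, and none of them comes from another.
\end{thm}

Conversely, a pair coming from one of these groups satisfies (U1), and Lemma~\ref{l:crit} tells when it satisfies (U2). The proof of the theorem combines triality with a normal form for the isometries between a real representation and a quadratic twist of it. For $n=7$ the same tools give a short proof of the following sharpening of \cite[Cor.~1.4]{CG}. In particular it covers the morphisms of ``type II'', which are reduced in \cite[\S6]{CG} to an extension problem.

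\begin{thm}\label{t:7}
The image of an unacceptable morphism $\Gamma\to\Spin(7)$ is conjugate to a subgroup of $\mathcal H$ or of $\mathcal I$.
\end{thm}

We do not obtain such a list for $n\geq9$. We do, however, determine all the dimensions in which the reducibility of $E$ found by Chenevier and Gan persists. The answer depends on the arithmetic of $n$.

\begin{definition}\label{d:P}
Let $\cP$ be the set of primes $p\geq7$ with the following properties, where $q$ runs over the odd prime powers and $d$ over the integers $\geq3$:
\begin{itemize}
\item[(a)] $-1$ and $2$ generate $\F_p^\times$,
\item[(b)] $p$ is not of the form $(q^d-1)/(q-1)$,
\item[(c)] if $p=(q^d+1)/(q+1)$, then either $d=3$ and $q$ is prime, or $q=3$ and $d\in\{5,7\}$.
\end{itemize}
\end{definition}

\begin{thm}\label{t:irr}
Let $n\geq7$. There exist a group $\Gamma$ and an unacceptable morphism $\Gamma\to\Spin(n)$ for which the $\R[\Gamma]$-module $E$ is irreducible if, and only if, $n\notin\cP$.
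\end{thm}

The elements of $\cP$ below $100$ are $7$, $11$, $19$, $23$, $29$, $37$, $47$, $53$, $59$, $61$, $67$, $71$, $79$, $83$. Conditions (b) and (c) discard only $O(\sqrt x\log x)$ primes up to $x$, so by \cite{Ho} the set $\cP$ has positive lower density in the primes under the generalized Riemann hypothesis. The examples for Theorem~\ref{t:irr} are built in Section~\ref{s:irr}. Their nonexistence for $n\in\cP$ is proved in Section~\ref{s:P}; this is the only place where the classification of finite simple groups is used. Section~\ref{s:gal} gives a consequence for Galois representations, and the Appendix contains a computation with Weil representations.

\section{General notations and twisted isometries}\label{s:gen}

A {\it sign character} is a morphism to $\{\pm1\}$. We write $r\sim r'$ for conjugate morphisms. Recall that two Euclidean representations of $\Gamma$ with the same trace are isometric. If $V$ is such a representation and $\mu$ is a sign character, we say that $h\in{\rm O}(V)$ has {\it multiplier} $\mu$ if $h\gamma=\mu(\gamma)\gamma h$ for all $\gamma\in\Gamma$. Such an $h$ exists exactly when $V\simeq\mu\otimes V$. For instance, if $V$ is a plane, a rotation of angle $\pi/2$ (a {\it quarter turn}) has multiplier $\det_V$.

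\begin{lemma}\label{l:red}
An isometry $h$ with multiplier $\mu$ is joined, by a path of isometries with multiplier $\mu$, to an isometry $h_1$ which satisfies $h_1^4=1$ and is an odd polynomial in $h$. If $\mu=1$, it is also joined to an isometry of square $1$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $a+bi$ on the unit circle with $a\neq0$, let $f_t(a+bi)$ be $a+(1-t)bi$ divided by its modulus. Set $f_t(\pm i)=\pm i$. The function $f_t$ is odd and commutes with complex conjugation. So $h_t=f_t(h)$ is an isometry and an odd real polynomial in $h$. It has multiplier $\mu$ and depends continuously on $t$. If $\mu=1$, we may further rotate $h_1$ to the identity on $\ker(h_1^2+1)$.
\end{proof}

We call $h$ {\it reduced} if $h^4=1$ and its multiplier $\mu$ is nontrivial. We then have
\begin{equation}\label{e:dec}
V=W\perp W'\perp R,\qquad W=\ker(h-1),\quad W'=\ker(h+1),\quad R=\ker(h^2+1),
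\end{equation}
and $h$ is a complex structure on $R$. The elements of $\ker\mu$ preserve $W$ and $W'$ and are linear on $R$. The other elements of $\Gamma$ exchange $W$ and $W'$ and are antilinear on $R$. The {\it type} of $h$ is the integer $a=\dim W=\dim W'$. We have $\det h=(-1)^a$ and $\det_R=\mu^{(\dim R)/2}$.

We view $\Spin(n)\subset{\rm Pin}(n)$ inside the Clifford algebra of $E$, as in \cite[\S2]{CG}, and denote by $\theta$ the conjugation by a fixed unit vector. The next lemma is the analogue for even $n$ of \cite[Prop.~3.6]{CG}.

\begin{lemma}\label{l:crit}
Let $n$ be even, $r:\Gamma\to\Spin(n)$ a morphism and $\eta$ a sign character.
\begin{itemize}
\item[(i)] $\eta r\sim r$ if, and only if, $E$ has a submodule of even dimension and determinant $\eta$.
\item[(ii)] $\theta\circ r\sim r$ if, and only if, $E$ has a submodule of odd dimension and determinant $1$.
\end{itemize}
In particular, $x\in\Spin(n)$ is conjugate to $-x$ if it has both eigenvalues $1$ and $-1$ on $E$, and to $\theta(x)$ if it has the eigenvalue $1$.
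\end{lemma}

\begin{proof}
Let $B$ be a submodule and $z_B$ the Clifford product of an orthonormal basis of $B$. Then $r(\gamma)z_Br(\gamma)^{-1}=\det_B(\gamma)z_B$, that is, $z_Brz_B^{-1}=\det_B\cdot r$. Conversely, assume $krk^{-1}=\eta r$ with $k\in{\rm Pin}(n)$. The image of $k$ in ${\rm O}(E)$ has multiplier $1$. Lifting the path of Lemma~\ref{l:red}, we join $k$ to some $\pm z_B$. The parity of $k$ and the character $\eta$ are constant along this path.
\end{proof}

\section{The conditions {\rm (U1)} and {\rm (U2)} for $\Spin(8)$}\label{s:not}

Until the end of Section~\ref{s:7} we set $G=\Spin(8)$, with center $Z=\{1,z_1,z_2,z_3\}$. Let $V_i$ be the irreducible real $8$-dimensional representation with kernel $\{1,z_i\}$; for $j\ne i$, $z_j$ acts on it by $-1$. The group ${\rm Out}(G)$ is the symmetric group on the $z_i$. Let $\theta_i$ be the automorphism induced by a reflection of $V_i$. It fixes $z_i$ and exchanges the two other $z_j$.

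For a sign $\epsilon$ we set $[\epsilon]_i=1$ if $\epsilon=1$, and $[\epsilon]_i=z_i$ otherwise. We use the same notation for sign characters. Note that $[\eta]_1[\eta]_2=[\eta]_3$.

The traces on $V_1,V_2,V_3$ and $\Lambda^2V_1$ separate the conjugacy classes of $G$. Hence $(r,r')$ satisfies (U1) if, and only if, $r$ and $r'$ define isometric representations on each $V_i$. According to the determinant of such an isometry, there is then a sign character $\eta_i$ with
\begin{equation}\label{e:alt}
r'\sim[\eta_i]_i\,r\qquad\text{or}\qquad r'\sim[\eta_i]_i\,(\theta_i\circ r).
\end{equation}

Fix $r$, and view the $V_i$ as $\Gamma$-modules through it. If $g\in G$ commutes with $r(\Gamma)$ modulo $Z$, define a morphism $c_g:\Gamma\to Z$ by $grg^{-1}=c_g\,r$. For $j\neq i$, the element $g$ has multiplier $\mu$ on $V_i$ exactly when $c_g=[\mu]_j[\nu]_i$ for some $\nu$. As $c_g$ is constant along paths, if $\mu\ne1$ we may make $g$ reduced on $V_i$ without changing $c_g$. In the notation \eqref{e:dec} we then have
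\begin{equation}\label{e:c}
c_g=[{\det}_W]_i\quad\text{on }\ker\mu.
\end{equation}
Indeed, the centralizer of $g$ in $\SO(V_i)$ is ${\rm S}({\rm O}(W)\times{\rm O}(W'))\times{\rm U}(R)$. The lifts of its neutral component commute with $g$. If $W\neq0$, its other component contains the image of $ww'$, for unit vectors $w\in W$ and $w'\in W'$, and $g\,ww'g^{-1}=-ww'$.

\begin{lemma}\label{l:one}
Assume that $V_i$ has a reduced isometry $h$ of type $1$ and multiplier $\mu$. Then $\ker(h^2-1)\simeq\psi\oplus\psi\mu$ for a sign character $\psi$, and some element of $\SO(V_i)$ has multiplier $\mu$.
\end{lemma}

\begin{proof}
The plane $W\perp W'$ has determinant $\det_R=\mu$, so its quarter turn $j$ has multiplier $\mu$. The reflection $hj$ of this plane commutes with $\Gamma$, which gives the first assertion. For the second, replace $h$ by $j$ on the plane.
\end{proof}

\section{The five examples}\label{s:ex}

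\ex1
The adjoint representation $\PSU(3)\to\SO(V_3)$ lifts to an embedding $a:\PSU(3)\to G$. Set $\cA=Z\times a(\PSU(3))$ and $\iota'(z\,a(x))=z\,\theta_3(a(x))$. Each $a(x)$ has the eigenvalue $1$ on $V_3$, and $V_3$ is irreducible. So $(\iota,\iota')$ is unacceptable by Lemma~\ref{l:crit}.

\ex2
Write $V_3=W\perp W'\perp R$ with dimensions $3,3,2$. Let $h$ act on these summands by $1$, $-1$ and a quarter turn. Let $\cB$ be the group of $x\in G$ with $hx=\chi(x)xh$ on $V_3$ for some sign $\chi(x)$, and set $\iota'=[\chi]_2\,\iota$.

If $\chi(x)=-1$, then $x$ has trace $0$ on $V_3$. It is a reflection on $R$, so it is conjugate to $z_3x$ and has trace $0$ on $V_1$ too. This proves (U1). If $g\in G$ conjugated $\iota$ to $\iota'$, then $gh^{-1}$ would be an isometry of $V_3$ of determinant $-1$ commuting with $\cB$. Its $(-1)$-eigenspace would have odd dimension, whereas the irreducible summands of $V_3$ have dimensions $6$ and $2$. This proves (U2).

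\medskip
For the next two examples, let $\xi:\SU(2)^4\to G$ be the usual morphism with image $\Spin(4)\cdot\Spin(4)$ and kernel $\pm(1,1,1,1)$. If $\rho_1,\dots,\rho_4$ are the four projections, with traces $t_1,\dots,t_4$, we may number the factors so that
\begin{equation}\label{e:xi}
V_k\otimes\CC\simeq\rho_i\otimes\rho_j\ \oplus\ \rho_k\otimes\rho_4\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
So $z_k$ is the image of the element with $-1$ in positions $k$ and $4$, and $1$ elsewhere. Let $T\subset\SU(2)$ be the diagonal torus, $C$ its normalizer, and $s$ the sign character of $C$ with kernel $T$. The elements of $C\smallsetminus T$ have trace $0$. We write $s_i=s\circ\rho_i$ where this is defined, and ${\rm Ad}:\SU(2)\to\SO(3)$ for the adjoint representation.

\ex3
Let $\cC$ be the image under $\xi$ of the subgroup of $C^4$ defined by $s_3=s_1$ and $s_4=s_1s_2$. Set $\iota'=[s_1]_1\,\iota$. If $s_1=-1$ we have $t_1=t_2t_4=t_3t_4=0$, so the traces on $V_2$ and $V_3$ vanish. This is (U1). Both summands of $V_1$ in \eqref{e:xi} are irreducible and have determinant $1$, so (U2) holds by Lemma~\ref{l:crit}.

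\ex4
Let $\cD$ be the image under $\xi$ of the subgroup of $C^3\times\SU(2)$ defined by
\[\Ad\rho_4={\rm diag}(s_2s_3,\ s_1s_3,\ s_1s_2).\]
Set $\iota'=[s_1]_1\,\iota$. Here $\rho_4$ takes its values in a quaternion group of order $8$, and $t_4=0$ unless $s_1=s_2=s_3$. Each $\ker s_k$ maps onto this quaternion group, so all six summands in \eqref{e:xi} are irreducible. Conditions (U1) and (U2) follow as in Example 3.

\ex5
Choose $g,h\in G$ acting on $V_3$ as commuting involutions whose four common eigenspaces are planes. Let $N$ be the group of $x\in G$ such that the commutators $[g,x]$ and $[h,x]$ lie in $Z$. It permutes the four planes transitively. By \eqref{e:c}, the elements preserving each plane already give all the values of $([g,x],[h,x])$ in $\{1,z_3\}^2$. So $x\mapsto([g,x],[h,x])$ maps $N$ onto $Z\times Z$. Let $\cE$ be the index $2$ subgroup of $N$ on which
\[[g,x]=[p_1(x)]_1\,[p_2(x)]_2,\qquad[h,x]=[p_2(x)]_2\,[p_3(x)]_3\]
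for some signs $p_i(x)$. The $p_i$ are three independent sign characters of $\cE$. Set $\iota'=[p_1]_1\,\iota$. By construction $\iota'\sim[p_i]_i\,\iota$ for each $i$, which gives (U1). The group $\cE$ contains a maximal torus and permutes the four planes transitively. So $V_3$ is irreducible, and Lemma~\ref{l:crit} gives (U2).

\begin{prop}\label{p:irred}
No automorphism of $G$ maps one of these five groups into another.
\end{prop}

\begin{proof}
Comparing dimensions and ranks, we only have to exclude inclusions between $\cC$ and $\cE$, and inclusions of $\cD$ in $\cB$, $\cC$ or $\cE$. The group $\cE$ has more components than $\cC$. The groups $\cB$ and $\cC$ preserve a plane, in $V_3$ and $V_2$ respectively, whereas $\cD$ preserves no plane in any $V_i$. Finally, $\cE$ acts with determinant $1$ on the Lie algebra of the maximal torus $\cE^0$. The corresponding determinant for $\cC$ is $s_1\neq1$. A maximal torus containing $\cD^0$ lies in $\xi(T^3\times\SU(2))$. If $\cD$ normalizes it, then $\cD$ acts on its Lie algebra by $s_1\oplus s_2\oplus s_3\oplus s_is_j$ with $i\neq j$, and the determinant is again nontrivial.
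\end{proof}

\section{The case $n=8$}\label{s:8}

In this section $(r,r')$ is an unacceptable pair of morphisms $\Gamma\to G$. We freely apply an automorphism of $G$ to both, hence permute the indices $1,2,3$. We first explain how to recognize the first four examples.

\begin{prop}\label{p:A}
If the second alternative of \eqref{e:alt} holds for two indices, then $(r,r')$ comes from $\cA$.
\end{prop}

\begin{proof}
Say the indices are $2$ and $3$. Set $\zeta=[\eta_3]_2[\eta_2]_3$ and $r_0=\zeta r$. For $i=2,3$ we have $\theta_i\circ\zeta=[\eta_i]_i\,\zeta$, hence $\zeta r'\sim\theta_i\circ r_0$. So $r_0(\Gamma)$ lies in the fixed group $K$ of an automorphism $\tau$ whose class in ${\rm Out}(G)$ has order $3$. The group $K$ fixes no nonzero vector of $V_3$, since otherwise $\theta_3\circ r_0\sim r_0$ by Lemma~\ref{l:crit}, and $r'\sim r$.

By \cite[Thm.~8.2]{St}, $K$ is connected. Up to conjugation, $\tau$ is the product of the diagram automorphism with fixed group ${\rm G}_2$ and of the conjugation by an element of a maximal torus $T_2$ of ${\rm G}_2$ \cite[IV.4]{BtD}. Then $T_2$ is a maximal torus of $K$. Its weights on $V_3$ are the six short roots of ${\rm G}_2$, once each, and $0$ twice. Its nonzero weights on ${\rm Lie}\,G=\Lambda^2V_3$, and in particular the roots of $K$, are roots of ${\rm G}_2$. The rank one subgroup of $K$ attached to a long root fixes the zero weight space of $V_3$, and the one attached to a short root fixes a nonzero vector in it. So $K$ has two nonproportional short roots, hence all six. As ${\rm G}_2$ has no $8$-dimensional representation without invariants, $K$ has no long root. Thus $K$ has type ${\rm A}_2$, and $V_3$ is its adjoint representation.

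The normalizer of $\PSU(3)$ in ${\rm O}(8)$ contains complex conjugation, of determinant $-1$. So $K$ is $G$-conjugate to $a(\PSU(3))$. We conclude since $r=\zeta r_0$ and $r'\sim\zeta\,(\theta_3\circ r_0)$.
\end{proof}

\begin{prop}\label{p:B}
Assume that $r'\sim[\eta]_j\,r$, and that $V_i$ has a reduced isometry of type $3$ and multiplier $\eta$ for some $i\neq j$. Then $(r,r')$ comes from $\cB$.
\end{prop}

\begin{proof}
We may assume $(i,j)=(3,2)$. The isometry is $\SO(V_3)$-conjugate to the $h$ of Example 2, as the latter commutes with a reflection. The result is now the definition of $\cB$.
\end{proof}

\begin{prop}\label{p:CD}
Assume that $r'\sim[\eta]_j\,r$ and $c_g=[\eta]_j[\eta']_k$, where $k\neq j$ and $g\in G$ is reduced of type $2$ on some $V_i$. Then $(r,r')$ comes from $\cC$ or $\cD$.
\end{prop}

\begin{proof}
We may assume $(j,k)=(1,2)$. Let $d\in T$ have order $4$ and set $g_0=\xi(d,d,1,d)$. By \eqref{e:xi}, each fourth root of unity is a double eigenvalue of $g_0$ on each $V_i$. So $g$ is conjugate to $g_0$ modulo $Z$, and we may assume $g=g_0$. The centralizer of $g_0$ in $G$ is connected of dimension $6$, so it is $\xi(T\times T\times\SU(2)\times T)$. Let $M$ be the subgroup of $C\times C\times\SU(2)\times C$ defined by $s_4=s_1s_2$. On $\xi(M)$ the commutator with $g_0$ is $[s_1]_1[s_2]_2$, which takes all values in $Z$. Hence $\xi(M)$ is the group of all elements commuting with $g_0$ modulo $Z$, and it contains $r(\Gamma)$.

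Replacing $\Gamma$ by a double cover, we write $r=\xi\circ(\rho_1,\dots,\rho_4)$ with $s_1=\eta$, $s_2=\eta'$ and $s_4=s_1s_2$. We have $r'\sim[s_1]_1r\sim[s_2]_2r$, so $s_1$ and $s_2$ are nontrivial. Their common restriction $\epsilon$ to $\Gamma'=\ker s_4$ is therefore nontrivial. We shall use the following remark.\smallskip

$(*)$ {\it Let $\psi$ be a sign character of $\Gamma$, nontrivial on $\Gamma'$, with $\psi\otimes\rho_3\simeq\rho_3$ on $\Gamma'$. Then $\rho_3$ may be conjugated into $C$ in such a way that $s_3\in\{\psi,\psi s_4\}$.}\smallskip

\noindent Indeed, $\Ad\rho_3$ contains $\psi$ on $\Gamma'$, so it contains $\psi$ or $\psi s_4$ on $\Gamma$. Moreover, $C$ is the stabilizer of a line in the adjoint representation, and acts on this line by $s$.

On $\Gamma'$, write $\rho_4=\lambda\oplus\lambda^{-1}$ and $U=\rho_3\otimes\lambda$. By (U1), the trace $t_1t_2+t_3t_4$ of $V_3$ vanishes when $s_1=-1$. Hence $U\oplus U^*\simeq\epsilon\otimes(U\oplus U^*)$. We claim that $\epsilon\otimes U$ is isomorphic to $U$ or to $U^*$. This is clear if $U$ is irreducible. If $U=a\oplus b$, the claim holds when $\epsilon a\in\{b,b^{-1}\}$. Otherwise $\epsilon a=a^{-1}$, and likewise $\epsilon b=b^{-1}$, so it holds again.

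If $\epsilon\otimes U\simeq U$, then $(*)$ gives $s_3\in\{s_1,s_2\}$. The exchange of the first two $\SU(2)$ factors is induced by a reflection of $V_3$. So we may assume $s_3=s_1$, and $(r,r')$ comes from $\cC$.

If $\epsilon\otimes U\simeq U^*$, taking determinants gives $\lambda^4=1$. So $\rho_4(\Gamma)$ lies in a quaternion group of order $8$, and $\Ad\rho_4\simeq s_4\oplus\delta\oplus\delta s_4$ for a sign character $\delta$ extending $\lambda^2$. Assume first $\lambda^2=\epsilon$. Then $\Ad\rho_4$ contains $s_1$, so there is $u\in\SU(2)$ with $u\rho_4u^{-1}=s_1\rho_4$. The element $\xi(d,1,1,u)$ conjugates $r$ to $[s_1]_1r$, contradicting (U2). So $\lambda^2\neq\epsilon$, and $(*)$ applies to $\psi=s_1\delta$. We obtain $\{\delta,\delta s_4\}=\{s_1s_3,s_2s_3\}$. After conjugating $\rho_4$, we see that $(r,r')$ comes from $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:8}]
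By Section~\ref{s:ex}, only the first assertion remains. We assume that $(r,r')$ comes from none of $\cA,\cB,\cC,\cD$ and show that it comes from $\cE$.\smallskip

{\it Step 1.} By Proposition~\ref{p:A} we may assume $r'\sim[\eta_i]_i\,r$ for $i=1,2$. Then $V_3$ has a reduced isometry with multiplier $\eta_2$. Its type is not $3$, by Proposition~\ref{p:B}. By Lemma~\ref{l:one}, some element of $\SO(V_3)$ has multiplier $\eta_2$, so $r'\sim[\eta_3]_3\,r$ for some $\eta_3$. The three $\eta_i$ are nontrivial by (U2). They are not all equal, since $[\eta]_1r\sim[\eta]_2r$ implies $[\eta]_3r\sim r$. So we may assume $\eta_1\neq\eta_2$.

Set $V=V_3$, $\mu=\eta_1\eta_2$ and $\Gamma'=\ker\mu$. Let $\epsilon\neq1$ be the common restriction of $\eta_1$ and $\eta_2$ to $\Gamma'$. Choose $g\in G$, reduced on $V$, with $c_g=[\eta_1]_1[\eta_2]_2$. Its multiplier on $V$ is $\mu$. By \eqref{e:c} we have $\det_W=\epsilon$, so the type of $g$ is not $0$. By Proposition~\ref{p:CD} it is not $2$. Hence it is $4$, and $V=W\perp\sigma W$ for a fixed $\sigma\in\Gamma\smallsetminus\Gamma'$.\smallskip

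{\it Step 2.} Let $W_+$ be a $\Gamma'$-submodule of $W$ of maximal dimension with $\epsilon\otimes W_+\simeq W_+$, and let $W_-$ be its orthogonal complement in $W$. By maximality, $W_-$ and $\epsilon\otimes W_-$ have no common constituent. As $V\simeq\eta_2\otimes V$, the $\Gamma'$-module $W_-\oplus\sigma W_-$ is isomorphic to its twist by $\epsilon$. So $\epsilon\otimes W_-\simeq\sigma W_-$.

Choose isometries $h:W_+\to W_+$ and $h:W_-\to\sigma W_-$ with $h\gamma=\epsilon(\gamma)\gamma h$ for $\gamma\in\Gamma'$. Extend them to $V$ by $h(\sigma w)=\eta_2(\sigma)\sigma h(w)$ for $w\in W$. Then $h$ is an isometry with multiplier $\eta_2$. It preserves $V_\pm=W_\pm\perp\sigma W_\pm$, and $gh=\pm hg$ on $V_\pm$. These properties pass to odd polynomials in $h$, so we may assume that $h$ is reduced. We have
\begin{equation}\label{e:gh}
(gh)^2=\pm h^2\quad\text{on }V_\pm,
\end{equation}
so $gh$ is reduced too, with multiplier $\eta_1$. The roles of $(h,\eta_2)$ and $(gh,\eta_1)$ are symmetric.

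The type of $h$ is not $1$. Otherwise $g$ would preserve the plane $\ker(h^2-1)\simeq\psi\oplus\psi\eta_2$ of Lemma~\ref{l:one}, although its multiplier $\mu$ is neither $1$ nor $\eta_2$. The type of $h$ is not $3$, by Proposition~\ref{p:B}. So $h$ lifts to $G$, and $c_h=[\eta_2]_2[\nu]_3$ for some $\nu$. By Proposition~\ref{p:CD} its type is not $2$. Thus $h^2$ is a scalar on $V$, and by symmetry so is $(gh)^2$. By \eqref{e:gh} we have $V=V_+$ or $V=V_-$.\smallskip

{\it Step 3.} Assume $V=V_-$. By \eqref{e:gh} and symmetry we may assume $h^2=-1$ on $V$. By \eqref{e:c}, $c_h$ is trivial on $\ker\eta_2$, so it is $[\eta_2]_1$ or $[\eta_2]_2$. The latter contradicts (U2), so $c_h=[\eta_2]_1$.

A lift of a complex structure of $V_3$ acts on one half-spin representation as a complex structure, and on the other as an involution with eigenspaces of dimensions $2$ and $6$. As $h$ is conjugate to $z_1h$, it has trace $0$ on $V_2$. So it acts on $V_1$ as such an involution; let $P\subset V_1$ be the $2$-dimensional eigenspace. By the proof of Lemma~\ref{l:crit}, we have $[h,x]=[\det_P(x)]_1$ for all $x\in G$ preserving $P$. In particular $P$ is a $\Gamma$-submodule with determinant $\eta_2$.

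The commutator $[h,g]$ acts by $-1$ on $V_3$. It is not $z_2$, as $h$ has nonzero trace on $V_1$. So it is $z_1$, and $g$ preserves $P$ and is a reflection on it. Now $g^2=1$ in $G$, as $g$ is a Clifford product of four orthonormal vectors of $V_3$. Also, $g$ has multiplier $\eta_2$, hence trace $0$, on $V_1$. Replacing $g$ by a quarter turn on $P$, we obtain a reduced isometry of $V_1$ of type $3$ and multiplier $\eta_2$. This is excluded by Proposition~\ref{p:B}.\smallskip

{\it Step 4.} So $V=V_+$, and $h$ preserves $W$. If $h^2=-1$ on $V$, then $\Gamma'$ acts on $W\simeq\CC^2$ by linear and antilinear isometries. These have real determinant $1$, contradicting $\det_W=\epsilon$. So $g$ and $h$ are commuting involutions of $V$. As $g$, $h$ and $gh$ have trace $0$, their common eigenspaces are planes. Such a pair of involutions commutes with a reflection, so it is unique up to $\SO(V)$-conjugacy. We have $c_g=[\eta_1]_1[\eta_2]_2$, $c_h=[\eta_2]_2[\nu]_3$ and $r'\sim[\eta_1]_1r$, so $(r,r')$ comes from $\cE$.
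\end{proof}

\section{The case $n=7$}\label{s:7}

We recall the following from \cite[Props.~3.1, 3.3, 3.12 and Cor.~3.8]{CG}. For odd $n$, a morphism element conjugate to $r:\Gamma\to\Spin(n)$ is conjugate to $\eta r$, for a sign character $\eta$ of the image of $\Gamma$ in $\SO(n)$. The pair $(r,\eta r)$ is unacceptable if, and only if,
\begin{equation}\label{e:CG}
\begin{gathered}
\text{each $\gamma$ with $\eta(\gamma)=-1$ has the eigenvalue $-1$ on $E$,}\\
\text{and no submodule of $E$ has determinant $\eta$.}
\end{gathered}
\end{equation}

\begin{thm}\label{t:7b}
Assume $n=7$ and that no submodule of $E$ has determinant $\eta$. Then $(r,\eta r)$ is unacceptable if, and only if, there are a sign character $\chi\neq1$ and a decomposition $E=L\perp Q\perp U\perp U'$ such that:
\begin{itemize}
\item[(i)] $L$ is a stable line with character $\chi$, and $Q$ is $0$ or a stable plane with determinant $\chi$,
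\item[(ii)] $\Gamma$ permutes $\{U,U'\}$ with signature $\chi$, and $\det_U=\eta$ on $\ker\chi$.
\end{itemize}
\end{thm}

The groups $\mathcal H$ and $\mathcal I$ of \cite[\S7]{CG} are the largest subgroups of $\Spin(7)$ which permute $\{U,U'\}$ and satisfy (i) with $\chi$ the signature, for $\dim Q=2$ and $Q=0$ respectively. So Theorem~\ref{t:7} follows.

\begin{proof}
The condition is sufficient by \eqref{e:CG}. Assume that $(r,\eta r)$ is unacceptable. View $\Spin(7)$ as the fixed group of $\theta_1$, so that $V_1=1\oplus E$ and $\eta r=[\eta]_1r$. By Lemma~\ref{l:crit}, $[\eta]_1r$ is not $G$-conjugate to $r$. The relations $[\eta]_2r\sim r$ and $[\eta]_3r\sim r$ are exchanged by $\theta_1$, and together imply $[\eta]_1r\sim r$. So both are false.

By (U1), $V_3$ has a reduced isometry with multiplier $\eta$. If its type were $3$, then $V_3$ would contain a plane with determinant $\eta$, giving $[\eta]_3r\sim r$. So by Lemma~\ref{l:one} there is $g\in G$ with $c_g=[\eta]_1[\chi]_3$ for some $\chi$. By the first paragraph, $\chi\notin\{1,\eta\}$. We make $g$ reduced on $V_1$, where its multiplier is $\chi$, and write $V_1=W\perp W'\perp R$. By \eqref{e:c}, $\det_W=\eta\ne1$ on $\ker\chi$, so $\dim W$ is $2$ or $4$.

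One of the submodules $R$ and $W\perp W'$ contains a vector $v\neq0$ fixed by $\Gamma$. As $v^\perp$ is isometric to $E$, it is enough to decompose $v^\perp$. If $v\in R$, then $\dim W=2$. We take $L=\R\,g(v)$, $U=W$, $U'=W'$, and for $Q$ the complex line of $R$ orthogonal to $v$. Otherwise write $v=w+w'$ with $w\in W$ and $w'\in W'$. Then $\Gamma$ permutes $\{w,w'\}$ with signature $\chi$. We take $L=\R(w-w')$, $U=W\cap w^\perp$ and $U'=W'\cap w'^\perp$. If $\dim U=1$, then $U\perp U'\simeq\eta\oplus\eta\chi$, which is excluded. So $\dim U=3$ and we take $Q=0$.
\end{proof}

\section{Irreducible unacceptable morphisms}\label{s:irr}

We prove the existence assertion of Theorem~\ref{t:irr}. The examples are related to linear groups in which each element has the eigenvalue $1$. Such groups, and monomial constructions of them, have been studied under the name {\it unisingular}; see \cite{Za} and its references.

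\begin{prop}\label{p:even}
For even $n\geq8$, there is an irreducible subgroup $K\subset\SO(n)$ each of whose elements has the eigenvalue $1$.
\end{prop}

If $r$ is the inclusion in $\Spin(n)$ of the inverse image of $K$, then $(r,\theta\circ r)$ is unacceptable by Lemma~\ref{l:crit}.

\begin{proof}
The two properties pass to wreath products with a transitive permutation group. For $n=8k$ we take $\PSU(3)\wr\Z/k$. For $n=4k$ with $k\geq3$ odd we take $\SO(k)\wr{\rm A}_4$.

Assume $n=2m$ with $m\geq5$ odd, and write $E=(\R^2)^{\Z/m}$. Let $\sigma$ be a reflection and $j$ a quarter turn of $\R^2$. Let $\widetilde B\subset\SO(n)$ be the group of block diagonal matrices $(\pm\sigma^{x_i}j^{y_i})_i$, where the signs are arbitrary, $x\in\F_2^{\Z/m}$ has even weight, and $y_i=x_{i-1}+x_{i+1}$. Let $D$ be the subgroup of matrices $(\pm1)_i$ with an even number of minus signs. The square of the element above is $((-1)^{y_i+x_iy_i})_i$. It lies in $D$, as $\sum y_i=\sum x_iy_i=0$. So $\widetilde B/D$ is an $\F_2[\Z/m]$-module. As $m$ is odd, the line spanned by $-1$ has a stable complement $B/D$. Set $K=B\rtimes\Z/m$.

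The group $D$ acts on the $m$ planes by distinct characters. The group $B$ is irreducible on each plane, since $(x_i,y_i)$ takes all four values for $m\geq5$. So $K$ is irreducible. Let $k\in K$ have an image of order $e$ in $\Z/m$. Then $k^e\in B$ either is a reflection on some plane, or lies in $D$ and is trivial on some plane. So $k^e$ fixes a vector $v\neq0$ in one of the planes, and $k$ fixes $v+kv+\dots+k^{e-1}v\neq0$.
\end{proof}

For odd $n$, we call a closed irreducible subgroup $\Gamma\subset\SO(n)$ {\it special} if it has an open subgroup $\Gamma'$ of index $2$ such that each element of $\Gamma\smallsetminus\Gamma'$ has the eigenvalue $-1$. By \eqref{e:CG}, there is an unacceptable morphism with $E$ irreducible if, and only if, $\SO(n)$ has a special subgroup. (We may pass to closures, since the matrices with the eigenvalue $-1$ form a closed set not containing $1$.) To find this eigenvalue we use the following remark: if $x^2v=v$ and $xv\notin\R v$, then $x$ has both eigenvalues $1$ and $-1$.

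\begin{prop}\label{p:code}
Let $n$ be odd and composite, or an odd prime such that $-1$ and $2$ do not generate $\F_n^\times$. Then $\SO(n)$ has a special subgroup.
\end{prop}

\begin{proof}
Let $\Sigma$ be the subgroup of $(\Z/n)^\times$ generated by $-1$ and $2$. By assumption, it misses a nonzero element of $\Z/n$. Identify the diagonal sign matrices, in a basis $(e_i)_{i\in\Z/n}$, with the additive group $\F_2[t]/(t^n-1)$. Fix $\zeta\in\overline{\F}_2^\times$ of order $n$, and let $D$ be the ideal of those $f$ with $f(\zeta^k)=0$ for all $k\notin\Sigma$. As $0\notin\Sigma$, we have $D\subset\SO(n)$. As $2\Sigma=\Sigma$, some $f\in D$ has $f(\zeta)\neq0$. This $f$ is fixed by no nontrivial translation, so $D$ acts on the lines $\R e_i$ by distinct characters. Hence $\Gamma'=D\rtimes\Z/n$ is irreducible.

Let $x_0\in\SO(n)$ be the map $e_i\mapsto e_{-i}$ or its negative. It normalizes $\Gamma'$, as $-\Sigma=\Sigma$. An element of $\Gamma'x_0$ is conjugate to some $x\in Dx_0$. Then $x^2$ lies in $D$ and fixes $e_0$. The polynomial $\sum_{i\neq0}t^i$ takes the value $1$ at each $\zeta^k\neq1$, so it is not in $D$. Hence $x^2e_i=e_i$ for some $i\neq0$, while $xe_i=\pm e_{-i}$. So $\Gamma'\cup\Gamma'x_0$ is special.
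\end{proof}

\begin{prop}\label{p:lin}
If $n=(q^d-1)/(q-1)$, with $q$ an odd prime power and $d\geq3$ odd, then $\SO(n)$ has a special subgroup.
\end{prop}

\begin{proof}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Take for $E$ the space of $f:\F_q^d\to\R$ with $f(cv)=\chi(c)f(v)$ for all $c\in\F_q$. The image $\Gamma'$ of ${\rm SL}_d(q)$ lies in $\SO(E)$, and is irreducible by Mackey's criterion since $d\geq3$. Define
\[(Jf)(u)=q^{-(d-1)/2}\sum_{[v]\in\mathbb P^{d-1}(\F_q)}\chi(u\cdot v)f(v).\]
The sum $\sum_{[v]}\chi(u\cdot v)\chi(u'\cdot v)$ is $q^{d-1}$ for $u=u'\neq0$, and is $0$ for independent $u,u'$. So the symmetric operator $J$ is an orthogonal involution, and $JgJ={}^tg^{-1}$ for $g\in{\rm SL}_d(q)$.

Let $x=\pm gJ$, so that $x^2=g\,{}^tg^{-1}$. The alternating matrix $g-{}^tg$ is singular as $d$ is odd, so $g\,{}^tg^{-1}$ fixes some $v\neq0$. A nonzero $f\in E$ supported on $\F_qv$ is fixed by $x^2$, and the support of $xf$ meets $q^{d-1}$ lines. So $x$ has the eigenvalue $-1$, and $\Gamma'$ and $(\det J)J$ generate a special subgroup.
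\end{proof}

There remain the primes $n=(q^d+1)/(q+1)$ which violate condition (c) of Definition~\ref{d:P}. Here $d$ is an odd prime, so Proposition~\ref{p:U}(i) applies. In the notation of the Appendix, $\SU(M)$ and the operators $X$ of determinant $1$ attached to one of its cosets of antilinear isometries, namely that of an involution, form a special subgroup of $\SO(V(M))=\SO(n)$.

\section{The primes in $\cP$}\label{s:P}

We use the list of irreducible characters of prime degree of the finite simple groups \cite{DZ}, \cite[Thm.~1.1]{MZ}; see \cite{TZ} for their identification with Weil characters. If a nonabelian simple group $S$ has an irreducible character $\varphi$ of prime degree $p\geq11$, then one of the following holds:
\begin{itemize}
\item[(1)] $S={\rm A}_{p+1}$ or $\PSL_2(p)$, and $1+\varphi$ is the permutation character on $p+1$ points,
\item[(2)] $S=\PSL_2(2^a)$ and $p=2^a\pm1$,
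\item[(3)] $S={\rm PSp}_{2m}(q)$ with $m\geq1$ and $q$ odd, and $\varphi$ is a Weil character of degree $(q^m\pm1)/2$,
\item[(4)] $S=\PSL_d(q)$ or $\PSU_d(q)$, with $d$ an odd prime not dividing $q\mp1$, and $\varphi$ is a Weil character of degree $(q^d\mp1)/(q\mp1)$,
\item[(5)] $S={\rm M}_{11}$ or ${\rm M}_{12}$ and $p=11$, or $S={\rm M}_{24}$, ${\rm Co}_2$ or ${\rm Co}_3$ and $p=23$.
\end{itemize}

\begin{proof}[End of the proof of Theorem~\ref{t:irr}]
For $n=7$ we apply Theorem~\ref{t:7b}. Let $p\in\cP$ with $p\geq11$, and assume that $\Gamma\subset\SO(p)$ is special, with subgroup $\Gamma'$. As $p$ is odd, $E$ is absolutely irreducible. By Clifford's theorem, a normal subgroup of $\Gamma$ is abelian or absolutely irreducible. Condition (a) implies $p\not\equiv1\bmod8$, as otherwise $-1$ and $2$ are squares.\smallskip

{\it The group $\Gamma$ is finite.} If $\Gamma^0$ is a torus, its fixed space is nonzero and $\Gamma$-stable, so $\Gamma^0=1$. Otherwise $\Gamma^0$ is absolutely irreducible. An irreducible semisimple Lie algebra in prime dimension $p>7$ is $\mathfrak{sl}_2$, $\mathfrak{so}_p$ or $\mathfrak{sl}_p$ \cite[Thm.~1.6]{Ka}. So $\Gamma^0$ is $\SO(3)$ or $\SO(p)$. It has no outer automorphism and a trivial centralizer, so $\Gamma$ is connected. This is absurd.\smallskip

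{\it The monomial case.} Let $S$ be a minimal normal subgroup of $\Gamma$, and assume it abelian. It is not scalar, so it acts on $E\otimes\CC$ by $p$ distinct conjugate characters. One of them is real as $p$ is odd, so all are. Thus $\Gamma$ consists of signed permutation matrices. Let $D\neq1$ be its diagonal subgroup and $P\subset{\rm S}_p$ the transitive group $\Gamma/D$. Number the coordinates so that $P$ contains $c:i\mapsto i+1$. Then $D$ is an ideal of $\F_2[t]/(t^p-1)$ contained in $D_0=(t-1)$, the group of all diagonal matrices of $\SO(p)$. As $t-1$ is invertible on $D_0$, we have $D=[c,D]\subset\Gamma'$. So $P$ has a subgroup of index $2$. By the Frattini argument, the normalizer of $\langle c\rangle$ in $P$ has even order, so it contains $i\mapsto-i$.

Let $\zeta\in\overline{\F}_2^\times$ have order $p$. The set of $k\in\F_p^\times$ such that $D$ does not vanish at $\zeta^k$ is nonempty, and stable under $2$ and $-1$. By (a) it is $\F_p^\times$, so $D=D_0$. Given $x\in\Gamma\smallsetminus\Gamma'$, we may therefore multiply $x$ by an element of $D$ so that each of its signed cycles has determinant $1$. A signed cycle has simple eigenvalues, so it has the eigenvalue $-1$ only if its determinant is $-1$. This is a contradiction.\smallskip

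{\it The almost simple case.} So $S$ is absolutely irreducible. It is simple, as $E$ is not a proper tensor product. We have $S\subset\Gamma'\subset\Gamma\subset{\rm Aut}(S)$, and $\Gamma/S$ is a group of even order fixing the real character $\varphi$ of $S$ on $E$. We go through the list.

In case (1), $\Gamma$ is ${\rm S}_{p+1}$ or ${\rm PGL}_2(p)$. As $\det_E=1$, it acts by the deleted permutation representation twisted by the signature. It contains a $(p+1)$-cycle, which lies outside $\Gamma'=S$. The eigenvalues of this cycle are the $-\omega$ with $\omega^{p+1}=1$ and $\omega\neq1$, so $-1$ is not among them.

In case (2), $-1$ and $2$ generate a group of order at most $2a<p-1$, contradicting (a). In case (5), ${\rm Out}(S)$ is trivial unless $S={\rm M}_{12}$, and then it exchanges the two characters of degree $11$.

In case (3), the reality of $\varphi$ forces $q\equiv1\bmod4$, hence $p=(q^m+1)/2$. Write $q=\ell^f$ with $\ell$ prime. The field automorphisms fix $\varphi$ and the diagonal one does not. So $\Gamma/S$ consists of field automorphisms and $f$ is even. As $p$ is prime, $fm$ is a power of $2$. As $p\not\equiv1\bmod8$, we get $fm=2$. So $\Gamma$ is generated by $S=\PSL_2(\ell^2)$ and the Frobenius $\sigma$. The values of $\varphi$ on the two nontrivial unipotent classes are $(1\pm\ell)/2$. Twisting by the diagonal automorphism, we may assume that $\varphi(u)=(1-\ell)/2$ for the nontrivial unipotent elements $u\in\PSL_2(\ell)$. The fixed space of such a $u$ has dimension
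\[\frac1\ell\Big(\frac{\ell^2+1}2-\frac{(\ell-1)^2}2\Big)=1.\]
The element $x=u\sigma$ of $\Gamma\smallsetminus\Gamma'$ has the eigenvalue $1$, as it lies in $\SO(p)$. Since $x^2=u^2$ fixes only a line, $x$ does not have the eigenvalue $-1$.

In case (4), the Weil characters in question are indexed by the nontrivial characters of a cyclic group of order $q\mp1$, and duality inverts the index. So $q$ is odd and the index is quadratic. By (b) and (c), $S=\PSU_d(q)$ with $(d,q)$ as in Proposition~\ref{p:U}(ii), and $E=V(M)$. Here ${\rm Out}(S)$ has order $2$, so $\Gamma'=S$, and each operator $X$ of the Appendix lies in $\Gamma\smallsetminus\Gamma'$ up to sign. So each $X$ has both eigenvalues $1$ and $-1$, contradicting that proposition.
\end{proof}

\section{An application in the non compact case}\label{s:gal}

\begin{coro}
Let $n\in\cP$ and let $r,r':\Gamma\to{\rm GSpin}_n(\overline{\mathbb Q}_\ell)$ be semisimple morphisms, with $r$ irreducible in the standard representation. If $r(\gamma)$ and $r'(\gamma)$ have conjugate semisimple parts for all $\gamma$, then $r$ and $r'$ are conjugate.
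\end{coro}

\begin{proof}
Suppose not. By \cite[Props.~9.1 and 10.1]{CG}, applied as in the proof of \cite[Prop.~10.2]{CG}, we obtain an unacceptable morphism to $\Spin(n)$. Its image in $\SO(n)$ is a maximal compact subgroup of the Zariski closure of the image of $r$ in $\SO_n(\CC)$, so it is irreducible. This contradicts Theorem~\ref{t:irr}.
\end{proof}

For a continuous, almost everywhere unramified Galois representation of a number field, this says that $r$ is determined by its Frobenius classes. No assumption is needed on Hodge--Tate weights or on unipotent elements.

\appendix
\section{Eigenvalues in a real Weil representation}

Let $q$ be a power of an odd prime $\ell$, and $M$ a nondegenerate hermitian space of dimension $d$ over $\F_{q^2}$. Let $\mu$ be the group of scalars of norm $1$, and $\chi$ its quadratic character. For $g\in{\rm U}(M)$, set $e_c(g)=\dim\ker(g-c)$. We use the following standard facts \cite{Ge,How}.
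\begin{itemize}
\item[(W1)] $(-1)^d(-q)^{e_1(g)}$ is the character of a representation $\omega_M$ of ${\rm U}(M)$. The nonzero eigenspaces of $\mu$ in $\omega_M$ are irreducible, even under $\SU(M)$ if $d\geq3$.
\item[(W2)] Up to a sign character, $\omega_M$ is the restriction of a Weil representation of ${\rm Sp}_{2d}(q)$, whose character has absolute value $|\ker(g-1)|^{1/2}$ at $g$.
\item[(W3)] If $I$ is an isotropic line, the subspace of $\omega_M$ fixed by the $q$ transvections along $I$ is $\omega_{I^\perp/I}$, as a module for $\mu$ and for the pointwise stabilizer of $I$.
\end{itemize}
Assume $d$ odd. The $\chi$-eigenspace of $\omega_M$ has the real character
\[\varphi(g)=\sum_{c\in\mu}\chi(c)\,w(e_c(g)),\qquad\text{where }w(e)=\frac{1-(-q)^e}{q+1}.\]
Its dimension $w(d)$ is odd, so it has a Euclidean form $V(M)$.

Let $x$ be an antilinear isometry of $M$, so that $\langle xu,xv\rangle=\langle v,u\rangle$, and set $y=x^2\in\SU(M)$. Conjugation by $x$ preserves $\varphi$. It is thus induced by some $X\in{\rm O}(V(M))$, unique up to sign, and comparing determinants gives $X^2=y$ on $V(M)$. We call $x$ {\it ample} if $X$ has both eigenvalues $1$ and $-1$.

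\begin{prop}\label{p:U}
Let $d\geq3$ be odd.
\begin{itemize}
\item[(i)] Every $x$ is ample if $q$ is not prime, or if $q\geq5$ and $d\geq5$, or if $d\geq11$.
\item[(ii)] Some $x$ is not ample if $d=3$ and $q$ is prime, or if $q=3$ and $d\in\{5,7\}$.
\end{itemize}
\end{prop}

We fix $\nu\in\F_{q^2}$ of norm $-1$ and start with a lemma.

\begin{lemma}\label{l:U}
\begin{itemize}
\item[(i)] On each nondegenerate $x$-stable subspace $M'$, we have $e_1(y_{|M'})\equiv\dim M'\bmod2$.
\item[(ii)] Let $M'$ be a nondegenerate $x$-stable subspace of odd dimension, or $I^\perp/I$ for an $x$-stable isotropic line $I$. If $x$ is ample on $M'$, it is ample on $M$.
\item[(iii)] Let $N$ be the order of $y$. Then $x$ is ample if
\[\Sigma:=\sum_{j=0}^{N-1}\Big(\varphi(y^j)-q^{e_{-1}(y^{2j+1})/2}\Big)>0.\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bilinear form $\langle u,(x-x^{-1})v\rangle$ is alternating, with radical $\ker(y-1)$.

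(ii) In the second case, (W3) gives an $X$-stable copy of $V(M')$ in $V(M)$, on which $X$ is an operator $X'$ attached to $M'$. In the first case, let $M''\ne0$ be the orthogonal complement of $M'$, of dimension $2k$. By (W1), the subspace of $V(M)$ fixed by the center of ${\rm U}(M'')$ is $V(M')\otimes V''$, where $V''$ is real and absolutely irreducible, of odd dimension $(q^{2k}+q)/(q+1)$. On this subspace $X=X'\otimes X''$ with $X''\in{\rm O}(V'')$, and $X''$ has an eigenvalue $\pm1$.

(iii) The map $\nu x$ lies in ${\rm Sp}_{2d}(q)$ and acts on $V(M)\otimes\CC$ as $X$ times a scalar of modulus $1$. For $c\in\mu$, the antilinear map $c\nu x$ has square $-y$, so it has $q^{e_{-1}(y)}$ fixed points. Projecting to the $\chi$-eigenspace and using (W2), we get $|{\rm tr}\,X|\leq q^{e_{-1}(y)/2}$. This applies to all odd powers of $x$. The multiplicity of $\pm1$ in $X$ is $\frac1{2N}\sum_j(\varphi(y^j)\pm{\rm tr}\,X^{2j+1})$, so it is at least $\Sigma/2N$.
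\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:U}]
(i) As $y$ is unitary and commutes with $x$, its eigenvalues are stable under $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$. Grouping them into orbits, we write $M$ as an orthogonal sum of $x$-stable primary components $M_\lambda$. By Lemma~\ref{l:U}(i), $\dim M_\lambda$ is even for $\lambda\neq1$, so $\dim M_1$ is odd. We assume that $x$ is not ample and bound each component. By Lemma~\ref{l:U}(ii), when bounding $M_\lambda$ we may discard all components other than $M_1$ and $M_\lambda$.\smallskip

{\it The component $M_1$.} If $M=M_1$, each $y^j$ is the square of an odd power of $x$. So $e_1(y^j)$ is odd and $\varphi(y^j)\geq1$. This gives $\Sigma\geq w(d)-1$. Hence $\dim M_1=1$.\smallskip

{\it The components $M_\lambda$ with $\lambda\neq\pm1$.} Let $y=su$ be the Jordan decomposition on $M=M_1\perp M_\lambda$. For $v\in\langle u\rangle$, let $2k$ be the dimension of the fixed space of $v$ in $M_\lambda$. Then $\varphi(s^jv)$ equals $w(2k+1)$ if $\lambda^j=1$, equals $1+\chi(-1)w(2k)$ if $\lambda^j=-1$, equals $1+2\chi(\lambda^j)w(k)$ if $\lambda^j\in\mu\smallsetminus\{\pm1\}$, and equals $1$ otherwise. Also, $\lambda^{2j+1}=-1$ for at most two values of $j$ modulo the order of $\lambda$. Sort both parts of $\Sigma$ according to the unipotent part $v$. Since $w(2k+1)-1=q|w(2k)|$, we obtain $\Sigma=\sum_vT_v$ with
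\[T_v\geq(q-1)|w(2k)|-2(q^k-1)+2w(k)\,\beta,\qquad\beta=\sum_{c\in\langle\lambda\rangle\cap\mu,\ c\neq\pm1}\chi(c).\]
Here $-2\leq\beta\leq q-1$. If $k\geq2$, put $Q=q^k\geq9$; then
\[T_v\geq\tfrac{q-1}{q+1}(Q+1)(Q-3)-2(Q-1)>0.\]
If $k=1$ and $q\geq5$, then $T_v\geq(q-1)(q-3)-4>0$. If $k=1$ and $q=3$, then $\lambda+\lambda^{-1}\in\F_3$, so $\lambda^2=-1$. The values $\varphi(s^jv)$ are then $7,-1,-1,-1$, and $T_v=0$. We conclude that $M_\lambda=0$, unless $q=3$, $\lambda^2=-1$ and $\dim M_\lambda=2$.\smallskip

{\it The component $M_{-1}$.} Write $y=1\oplus(-u)$ on $M=M_1\perp M_{-1}$. Then
\[\Sigma=\sum_{v\in\langle u\rangle}b(e_1(v)),\qquad b(k)=w(k+1)+1+\chi(-1)w(k)-2q^{k/2}.\]
If $M_{-1}\ne0$, the antilinear involution $\nu x$ of $\ker(y+1)$ fixes a nonzero vector. So $M_{-1}$ contains an $x$-stable line. Any such line is isotropic by Lemma~\ref{l:U}(i). By Lemma~\ref{l:U}(ii) we may thus lower $\dim M_{-1}$ by $2$ at will. We have
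\[b(1)\geq-2q,\qquad b(2)\geq(q-1)(q-3),\qquad b(4)\geq(q-1)^2(q^2+1)-2q^2.\]

If $q$ is not prime and $\dim M_{-1}=2$, then $\Sigma\geq(q-1)(q-3)-2q(\ell-1)>0$. So $M_{-1}=0$ for such $q$.

Let $q\geq5$ be prime and $\dim M_{-1}=4$, so that $u^q=1$. If $e_1(u)\neq3$, then $\Sigma\geq b(4)-2q(q-1)>0$. If $e_1(u)=3$, we use the line $I={\rm im}(u-1)$ to reduce to $u=1$ in dimension $2$, where $\Sigma=b(2)>0$. So $\dim M_{-1}\leq2$ for such $q$.

Let $q=3$ and $\dim M_{-1}=8$, so that $u^9=1$. For $k=1,\dots,8$ the integer part of $b(k)$ is
\[-4,\quad0,\quad-23,\quad24,\quad-152,\quad312,\quad-1186,\quad3120.\]
If $u^3=1$, or if $e_1(u)\leq4$, then $\Sigma\geq3120-2\cdot1186-6\cdot23>0$. Otherwise $u$ has Jordan type $(4,1,1,1,1)$. The line $I={\rm im}(u-1)^3$ reduces us to the type $(2,1,1,1,1)$, where $\Sigma\geq312-2\cdot152>0$. So $\dim M_{-1}\leq6$ for $q=3$.

Altogether, $d=1$ if $q$ is not prime, $d\leq3$ if $q\geq5$, and $d\leq9$ if $q=3$. This proves (i).\smallskip

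(ii) It is enough to find $x$ such that $y$ fixes only a line in $V(M)$. Let $J_k$ denote a unipotent Jordan block of size $k$. A symplectic $\F_q$-space $A$ of dimension $2k$ gives a hermitian space $A\otimes\F_{q^2}$, by multiplying the sesquilinear extension of its form by a scalar of trace $0$. If $\sigma$ is the conjugation and $g\in{\rm Sp}(A)$ is regular unipotent, then $\nu\sigma g$ is an antilinear isometry whose square is similar to $-J_{2k}$. For $q=3$, let $i\in\F_9$ have order $4$. On a plane with orthonormal basis $e,f$, the antilinear isometry $e\mapsto f$, $f\mapsto ie$ has square ${\rm diag}(i,-i)$. We may therefore take for $y$, when $d=3,5,7$ respectively,
\[1\oplus(-J_2),\qquad1\oplus(-J_4),\qquad1\oplus(-J_4)\oplus{\rm diag}(i,-i).\]

Suppose that a power of $y$ is a nontrivial transvection along $I$. As $q$ is prime, it generates all the transvections along $I$. By (W3), the fixed spaces of $y$ in $V(M)$ and in $V(I^\perp/I)$ then have the same dimension. This allows us to replace $-J_4$ by $-J_2$ when $q=3$, and then to delete $-J_2$. In the first two cases we reach $d=1$, where $V(M)$ is a line. In the third we reach ${\rm diag}(1,i,-i)$, whose fixed space has dimension $(7-1-1-1)/4=1$.
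\end{proof}

\begin{thebibliography}{How73}

\bibitem[Bla94]{Bl} D. Blasius, {\it On multiplicities for ${\rm SL}(n)$}, Israel J. Math. 88, 237--251 (1994).

\bibitem[BtD85]{BtD} T. Br\"ocker \& T. tom Dieck, {\it Representations of compact Lie groups}, Springer GTM 98 (1985).

\bibitem[CG23]{CG} G. Chenevier \& W. T. Gan, {\it ${\rm Spin}(7)$ is unacceptable}, arXiv:2303.15897 (2023).

\bibitem[DZ98]{DZ} J. D. Dixon \& A. E. Zalesskii, {\it Finite primitive linear groups of prime degree}, J. London Math. Soc. 57, 126--134 (1998); corrigendum, ibid. 77 (2008).

\bibitem[G\'er77]{Ge} P. G\'erardin, {\it Weil representations associated to finite fields}, J. Algebra 46, 54--101 (1977).

\bibitem[Hoo67]{Ho} C. Hooley, {\it On Artin's conjecture}, J. reine angew. Math. 225, 209--220 (1967).

\bibitem[How73]{How} R. Howe, {\it On the character of Weil's representation}, Trans. Amer. Math. Soc. 177, 287--298 (1973).

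\bibitem[Kat90]{Ka} N. M. Katz, {\it Exponential sums and differential equations}, Annals of Math. Studies 124 (1990).

\bibitem[KS23]{KS} A. Kret \& S. W. Shin, {\it Galois representations for general symplectic groups}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Lar94]{La1} M. Larsen, {\it On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. 88, 253--277 (1994).

\bibitem[Lar96]{La2} M. Larsen, {\it On the conjugacy of element-conjugate homomorphisms II}, Quart. J. Math. Oxford 47, 73--85 (1996).

\bibitem[MZ01]{MZ} G. Malle \& A. E. Zalesskii, {\it Prime power degree representations of quasi-simple groups}, Arch. Math. 77, 461--468 (2001).

\bibitem[Ste68]{St} R. Steinberg, {\it Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[TZ96]{TZ} P. H. Tiep \& A. E. Zalesskii, {\it Minimal characters of the finite classical groups}, Comm. Algebra 24, 2093--2167 (1996).

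\bibitem[Wan15]{Wa} S. Wang, {\it On local and global conjugacy}, J. Algebra 439, 334--359 (2015).

\bibitem[Yu22]{Yu} J. Yu, {\it Acceptable compact Lie groups}, Peking Math. J. 5, 427--446 (2022).

\bibitem[Zal25]{Za} A. Zalesski, {\it Fixed point free actions of group elements in linear groups and finite group representations}, arXiv:2509.24018 (2025).

\end{thebibliography}
\end{document}
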